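\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\divg}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathbf H^s_{1/2}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\title{A Fixed-Point Proof of Hadamard Well-Posedness for Compressible Liquids with a Free Surface}
\author{Claude}
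\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Luo and Zhang recently showed that the free-surface Euler equations for a three-dimensional compressible liquid are well posed in the sense of Hadamard when the velocity and the surface lie in $H^s$, the enthalpy in $H^{s+1/2}$, and the divergence in $H^{s-1/2}$, for any real $s>3$. We give a short proof of their theorem. The solution is found directly at the regularity of the data, as a fixed point in Lagrangian coordinates. The fixed-point map is built from two scalar linear wave equations, a Dirichlet problem, and a constant-coefficient filter in time. One inequality for this map gives both existence and continuous dependence, and a relative energy gives uniqueness. The data are never smoothed, no higher-order nonlinear energy is needed, and integer $s$ requires no separate construction.
\end{abstract}

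\section{Introduction}

\subsection{The free-boundary problem}

A liquid with linear pressure law fills a bounded domain $\Omega_t\subset\R^3$ with boundary $\Gamma_t$ and outward normal $n_{\Gamma_t}$. After normalization, its velocity $u$ and enthalpy $h=\log\rho$ obey
\begin{equation}\label{CE}
\left\{\begin{aligned}
&D_th+\divg u=0,\qquad D_tu+\nabla h=0&&\text{in }\Omega_t,\\
&h=0&&\text{on }\Gamma_t,\\
&\Gamma_t\text{ has normal velocity }u\cdot n_{\Gamma_t},
\end{aligned}\right.
\end{equation}
where $D_t=\partial_t+u\cdot\nabla$. The initial state is subject to the Taylor sign condition
\begin{equation}\label{TS}
-\nabla h_0\cdot n_{\Gamma_0}\geq c>0\qquad\text{on }\Gamma_0.
\end{equation}
Let $z_j=z_j(h,u)$ be the expression obtained from $(-D_t)^jh$ by eliminating time derivatives with \eqref{CE}. The compatibility conditions are
\begin{equation}\label{CC}
z_j(h_0,u_0)=0\quad\text{on }\Gamma_0,\qquad 0\leq j<s.
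\end{equation}

\subsection{Function spaces and the main result}

We work in the setting of \cite{LZ}. Fix a smooth bounded connected domain $\Omega_*$, with boundary $\Gamma_*$ and outward normal $n_*$, and small constants $\delta,\delta_0>0$. The collar $\Lambda_*$ consists of the graphs $\Gamma=(\Id+\eta n_*)\Gamma_*$ with $\|\eta\|_{C^{1,\delta/2}}<\delta_0$. We write $2\Lambda_*$ when $\delta_0$ is doubled.

\begin{definition}
A state $S=(h,u,\Omega)$ lies in $\Hs$ if
\[
\|S\|=\|\eta\|_{H^s(\Gamma_*)}+\|u\|_{H^s(\Omega)}+\|h\|_{H^{s+1/2}(\Omega)}+\|\divg u\|_{H^{s-1/2}(\Omega)}
\]
is finite. For integer $s$ we add the Lions--Magenes norm $\|z_s\|_{H^{1/2}_{00}(\Omega)}=\|z_s\mathbf 1_\Omega\|_{H^{1/2}(\R^3)}$ to this sum.
\end{definition}

\begin{definition}\label{def:conv}
We write $S_n\to S$ if $\eta_n\to\eta$ in $H^s(\Gamma_*)$ and the fluid variables have extensions to $\R^3$ with
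\[
(\tilde u_n,\tilde h_n,\divg\tilde u_n)\to(\tilde u,\tilde h,\divg\tilde u)\quad\text{in }(H^s\times H^{s+1/2}\times H^{s-1/2})(\R^3).
\]
For integer $s$ the zero extensions of $z_s$ must also converge in $H^{1/2}(\R^3)$. Continuity and convergence in $C([0,T],\Hs)$ mean that all these objects are continuous in $t$ and converge uniformly in $t$.
\end{definition}

Let $\cS=\cS(M,c)$ be the set of states with boundary in $\Lambda_*$ and norm at most $M$ that satisfy \eqref{TS} and \eqref{CC}. Such a state may be arbitrarily close to the edge of the collar. So, as in \cite{LZ}, the collar is enlarged for $t>0$; we allow $\Gamma_t\in2\Lambda_*$.

\begin{theorem}[Hadamard local well-posedness]\label{thm:main}
Let $s>3$ and $M,c>0$. There is $T=T(M,c)>0$ such that every $S\in\cS(M,c)$ is the initial state of a unique solution of \eqref{CE} in $C([0,T],\Hs)$. If $S_n\to S$ in $\cS(M,c)$, the corresponding solutions converge in $C([0,T],\Hs)$.
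\end{theorem}

A convergent sequence of admissible states, together with its admissible limit, lies in a single set $\cS(M,c)$. Thus Theorem~\ref{thm:main} is the main theorem of \cite{LZ}. We prove uniqueness among all \emph{classical} solutions, meaning those for which $\eta$ is $C^1$ and $(h,u)$ is $C^1$ up to the boundary of the space-time domain. By Sobolev embedding and the equations, every solution in $C([0,T],\Hs)$ is classical.

\subsection{Related work}

Theorem~\ref{thm:main} is due to Luo and Zhang \cite{LZ}, and we know of no other proof. They adapt the Eulerian method of Ifrim, Pineau, Tataru, and Taylor \cite{IPTT}. Their argument combines a smoothing procedure that extends the compatibility conditions, two distance functionals, two families of higher-order energies, a regularized time discretization, and frequency envelopes. We use none of their results and do not recover these auxiliary estimates.

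For more regular data, Lindblad \cite{Lin} and Trakhinin \cite{Tr} proved local existence by Nash--Moser iteration. Constructions through approximate systems appear in \cite{CHS,GLL,CLZ}. The closest precedent for our approach is the work of Wang, Zhang, and Zhao \cite{WZZ}, where the Taylor condition appears as the hyperbolicity of an evolution equation for the surface. Surface equations involving the Dirichlet--Neumann operator were used earlier by Wu \cite{Wu} and by Shatah and Zeng \cite{SZ}. Miao, Shahshahani, and Wu \cite{MSW} couple such an equation to interior wave equations.

Several other ingredients are borrowed. Lemma~\ref{lem:wave} is Kato's construction of propagators \cite{K1}, and Proposition~\ref{prop:ac} follows his treatment of mixed problems by time differentiation \cite{K2}. Lemma~\ref{lem:good} uses Alinhac's good unknown \cite{Al}. The relative energy is that of Dafermos \cite{Da} and DiPerna \cite{Di}, with a weighted volume term like the one of Fischer and Hensel \cite{FH}. The fixed-point argument is a Hilbert-space variant of Darbo's theorem \cite{Dar}, using an observation of Opial \cite{Op}. The cone kernels in the appendix go back to Calder\'on \cite{Ca}. We have not seen the filter of Section~\ref{sub:filter} used for this purpose before.

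\subsection{Technical difficulties and main ideas}

\paragraph{The loss of derivatives.}
Given a trial flow, we solve the linear wave equation for the enthalpy and take minus its gradient as a new acceleration $\tilde b$. This has all the time regularity we need. In space it lies only in $H^{s-1}$, whereas we need an acceleration in $H^{s-1/2}$ with time integral in $H^s$. The defect is carried by one scalar function on the boundary, essentially the mean curvature. We replace that function by the solution of a linear surface wave equation, which is solvable because of the Taylor sign. This produces a second acceleration $\beta$ with the right spatial regularity.

\paragraph{Combining the two accelerations.}
We do not estimate any time derivative of $\beta$. Instead we use a filter that selects $\beta$ where the time frequency is below the space frequency, and $\tilde b$ where it is above. The output has both kinds of regularity. At a fixed point the two accelerations coincide, and this is the Euler equation.

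\paragraph{Compatibility and continuity.}
The compatibility conditions are used only to place the initial data of a linear problem in a fractional domain of the Dirichlet Laplacian. One of these domains is $H^{1/2}_{00}$, which accounts for integer $s$. The two linear propagators depend continuously on weak norms of the trial flow, and everything else is Lipschitz in the strong norm. So the map contracts along weakly convergent sequences, which suffices for existence and for strong continuous dependence.

\subsection{Outline of the proof}

Section~\ref{sec:prel} contains the linear theory and the Lagrangian form of the data. Section~\ref{sec:uniq} treats uniqueness. Section~\ref{sec:lin} constructs $\tilde b$ and $\beta$, and Section~\ref{sec:fix} finds the fixed point. Section~\ref{sec:euler} returns to Eulerian variables and proves continuous dependence.

Throughout,
\[
r=s-\tfrac12>\tfrac52,\qquad k=\lfloor s\rfloor\geq3,\qquad\sigma=r+1-k\in[\tfrac12,\tfrac32).
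\]
Constants $C$ depend only on $s,M,c$ and the collar. They do not depend on $T\leq1$, which we decrease finitely many times.

\section{Preliminaries}\label{sec:prel}

\subsection{Sobolev spaces}

We write $H^m$ for the space of restrictions of $H^m(\R^3)$ to $\Omega_*$, with norm $\|\cdot\|_m$, and $H^m_\Gamma=H^m(\Gamma_*)$. Bounded operators are denoted by $\cB(E,F)$. The spaces $CE$, $C^1E$ and $L^pE$ consist of $E$-valued functions on $[0,T]$. The space $WE=H^1(0,T;E)$ carries the norm $\|\phi(0)\|_E+\|\phi_t\|_{L^2E}$. This norm dominates the supremum, and bounded bilinear maps act on the $W$ spaces uniformly in $T\leq1$.

Besides the trace theorem and elliptic theory with smooth coefficients, we use three standard facts.

\smallskip\noindent
(F1) \emph{Products} \cite{BH,Ta}. On $\Omega_*$ or $\Gamma_*$, of dimension $d$,
\[
H^{m_1}\cdot H^{m_2}\subset H^m\quad\text{if}\quad m_1+m_2>0,\quad m\leq\min(m_1,m_2),\quad m<m_1+m_2-d/2.
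\]
For $m>d/2$ we have $\|\phi\psi\|_m\lesssim\|\phi\|_{L^\infty}\|\psi\|_m+\|\phi\|_m\|\psi\|_{L^\infty}$, and $\|1/\phi\|_m$ is bounded in terms of $\|\phi\|_m$ and $\inf|\phi|>0$.

\smallskip\noindent
(F2) \emph{Interpolation} \cite{LM,Gr}. The spaces $H^m$ and $H^m_\Gamma$ form interpolation scales. In particular, there is a self-adjoint operator $\Lambda\geq1$ on $L^2(\Omega_*)$ such that $\Lambda^m$ has domain $H^m$ for $0\leq m\leq s$. Let $H^m_D$ be the Hilbert scale of the square root of the flat Dirichlet Laplacian. Then
\[
H^m_D=H^m\ \ (-1\leq m<\tfrac12),\quad H^{1/2}_D=H^{1/2}_{00},\quad H^m_D=\{\phi\in H^m:\phi|_{\Gamma_*}=0\}\ \ (\tfrac12<m<\tfrac52).
\]

\noindent
(F3) \emph{Composition} \cite{IKT}. On $\R^3$ or $\Gamma_*$, consider diffeomorphisms $\varphi$ with $\varphi-\Id\in H^\varrho$, where $\varrho>d/2+1$. Inversion is continuous, and $(\phi,\varphi)\mapsto\phi\circ\varphi$ is continuous with values in $H^m$ for $\phi\in H^m$, $0\leq m\leq\varrho$. The norm of $\phi\mapsto\phi\circ\varphi$ is bounded in terms of $\|\varphi-\Id\|_{H^\varrho}$ and a lower bound for the Jacobian.

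\smallskip
Two cases of (F1) recur. The space $H^{s-2}_\Gamma$ multiplies $H^m_\Gamma$ for $|m|\leq s-2$, and
\begin{equation}\label{prod}
H^{r-1-i}\cdot H^m\subset H^{m-i}\qquad\text{if }i\geq0,\quad m\leq r-1,\quad r-1-i+m>0.
\end{equation}

\subsection{A linear wave equation}

Let $(E_m)$ be the Hilbert scale of a strictly positive self-adjoint operator on an $L^2$ space $E_0$. Put $\mathbf E_m=E_m\times E_{m-1}$.

\begin{lemma}\label{lem:wave}
Let $m_*>2$. Suppose that $\cL(t)$ is symmetric and positive on $E_2$ for the $L^2$ inner product with a weight $\omega(t)\geq1/C_0$, and that
\[
\|\omega\|_{WL^\infty}+\|\cL\|_{W\cB(E_m,E_{m-2})}+\|\cL^{-1}\|_{C\cB(E_{m-2},E_m)}\leq C_0,\qquad1\leq m\leq m_*.
\]
For $1\leq m<m_*$ there is a linear map $\mathcal U:\mathbf E_m\times L^1\mathbf E_m\to C\mathbf E_m$, with norm bounded in terms of $C_0$, such that $U=\mathcal U(U_0,F)$ solves
\[
U^1_t=U^2+F^1,\qquad U^2_t=-\cL U^1+F^2,\qquad U(0)=U_0.
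\]
If $\cL_n$ satisfy the same hypotheses and $\cL_n\to\cL$ in $C\cB(E_2,E_0)$, then $\mathcal U_n\to\mathcal U$ strongly.
\end{lemma}

\begin{proof}
Being symmetric and bijective, $\cL(t):E_2\to E_0$ is self-adjoint. Put $|\phi|_{t,m}=\|\cL(t)^{m/2}\phi\|_{L^2(\omega(t))}$ for $0\leq m\leq m_*$. These norms are uniformly equivalent to those of $E_m$, and
\[
|\phi|_{t,m}\leq\exp\Bigl|\int_{t'}^t\lambda\Bigr|\ |\phi|_{t',m}
\]
for some $\lambda\geq0$ whose integral is bounded in terms of $C_0$. Both claims follow from the hypotheses for $m=0,2$, by interpolation for $0<m<2$, and then from $|\phi|_{t,m}=|\cL(t)\phi|_{t,m-2}$.

The flow with $\cL$ frozen at time $t$ preserves $|U^1|_{t,m}^2+|U^2|_{t,m-1}^2$. Hence the propagators of step-function approximations to $\cL$ are uniformly bounded on $\mathbf E_m$ for $1\leq m\leq m_*$. By Duhamel's formula, the propagators of two step functions $\cL^\flat,\cL^\sharp$ differ in $\cB(\mathbf E_2,\mathbf E_1)$ by
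\begin{equation}\label{duh}
O\bigl(\sup_t\|\cL^\flat(t)-\cL^\sharp(t)\|_{\cB(E_2,E_0)}\bigr).
\end{equation}
So they converge as the mesh tends to zero. For data in $\mathbf E_{m_*}$, interpolation gives convergence in $\mathbf E_m$, uniformly in both time arguments. Density extends this to all data in $\mathbf E_m$. Duhamel's formula with the limiting propagator defines $\mathcal U$, and the integrated equation passes to the limit. The bound \eqref{duh} also passes to the limit, and the same interpolation and density argument proves the last assertion.
\end{proof}

\subsection{Lagrangian formulation}

Let $\mathcal E$ be Stein's extension operator for $\Omega_*$, which is bounded on $W^{1,\infty}$ and on every $H^m$, $m\geq0$ \cite{St}. For $Y:\Omega_*\to\R^3$ put $\bar Y=\Id+\mathcal E(Y-\Id)$. For an initial surface with graph function $\eta$, let $Y_0-\Id$ be the harmonic extension of $\eta n_*$ to $\Omega_*$. Then $Y_0\in H^{s+1/2}$. Since $\delta_0$ is small, the Schauder estimate shows that $\bar Y_0$ is a diffeomorphism of $\R^3$, close to the identity in $C^1$, which maps $\Omega_*$ onto $\Omega_0$.

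Let $Y$ be the flow of $u$ starting from $Y_0$, and put
\[
v=Y_t,\qquad b=v_t,\qquad p=h\circ Y,\qquad q=p_t.
\]
On $\Omega_*$, the symbol $\partial$ denotes the flat gradient, while $\nabla,\divg,\Delta$ denote the Eulerian operators pulled back by $Y$. Thus
\[
A=(\partial Y)^{-1},\quad J=\det\partial Y,\quad\nabla=A^T\partial,\quad\Delta=J^{-1}\partial\cdot(JAA^T\partial).
\]
The system becomes
\begin{equation}\label{LE}
v_t=-\nabla p,\qquad p_t=-\divg v,\qquad p|_{\Gamma_*}=0.
\end{equation}
For any flow, $A_t=-A\,\partial v\,A$. Hence
\begin{equation}\label{divt}
\partial_t\divg v=\divg b-f,\qquad f:=\nabla_iv^j\,\nabla_jv^i,
\end{equation}
and \eqref{LE} implies $p_{tt}-\Delta p=f$.

Let $\mathsf v_j,\mathsf p_j$ be the formal values of $\partial_t^jv,\partial_t^jp$ at $t=0$ determined by \eqref{LE}. In particular, $\mathsf p_j=(-1)^jz_j\circ Y_0$.

\begin{lemma}\label{lem:data}
The following quantities are bounded on $\cS$ and depend continuously on $S$:
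\[
Y_0\in H^{s+1/2},\qquad\mathsf v_0,\mathsf p_0\in H^s,\qquad\mathsf v_j,\mathsf p_j\in H^{r+1-j}\ \ (1\leq j\leq k),\qquad\mathsf p_k\in H^\sigma_D.
\]
Moreover, $\mathsf p_j=0$ on $\Gamma_*$ for $j<k$.
\end{lemma}

\begin{proof}
For $j\leq1$ apply (F3) to $u_0,h_0,\nabla h_0$ and $\divg u_0$. For larger $j$, differentiate
\[
b_t=-A^T\partial q-A_t^T\partial p,\qquad q_t=-\divg b+f
\]
formally $j-2$ times. By induction, the $i$th derivative of each factor lies in $H^{r-1-i}$, so \eqref{prod} applies. If $s\notin\mathbb N$, then $k<s$, and $\mathsf p_k\in H^\sigma_D$ by \eqref{CC}. If $s\in\mathbb N$, then $\sigma=\frac12$, and we apply (F3) to $z_s\mathbf1_{\Omega_0}$.
\end{proof}

\section{A distance estimate and uniqueness}\label{sec:uniq}

\begin{proposition}\label{prop:uniq}
Let $(\bar h,\bar u,\Omega_t)$ be a classical solution, with $\bar h,\bar u$ extended to bounded $C^1$ functions on $[0,T]\times\R^3$ with bounded derivatives. Put
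\[
\bar D_t=\partial_t+\bar u\cdot\nabla,\quad R_1=\bar D_t\bar h+\divg\bar u,\quad R_2=\bar D_t\bar u+\nabla\bar h,\quad\mathrm d=\operatorname{dist}(x,\Gamma_t).
\]
Suppose that, in a fixed neighborhood of $\Gamma_t$, the function $\bar h$ is positive in $\Omega_t$, negative outside, and
\begin{equation}\label{resid}
|\bar D_t\bar h|+|R_1|^2+|R_2|^2\lesssim\mathrm d\lesssim|\bar h|.
\end{equation}
Then every classical solution $(h',u',\Omega'_t)$ with the same initial state coincides with this one.
\end{proposition}

\begin{proof}
Put $z=h'-\bar h$, $w=u'-\bar u$, $\rho'=e^{h'}$, $\bar\rho=e^{\bar h}$, and
\[
I_1=\int_{\Omega'_t}\rho'\bigl(\tfrac12|w|^2+z-1+e^{-z}\bigr),\qquad I_2=\int_{\Omega_t}(\bar\rho-1)-\int_{\Omega'_t}(\bar\rho-1).
\]
Then $I_1\sim\|(z,w)\|_{L^2(\Omega'_t)}^2$. For a short time after any instant at which the solutions agree, the symmetric difference $\Omega_t\triangle\Omega'_t$ lies in the given neighborhood. During that time
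\[
I_2=\int_{\Omega_t\triangle\Omega'_t}|\bar\rho-1|\gtrsim\int_{\Omega_t\triangle\Omega'_t}\mathrm d.
\]
With $D'_t=\partial_t+u'\cdot\nabla$ we have
\[
D'_tw=-\nabla z-w\cdot\nabla\bar u-R_2,\qquad D'_tz=-\divg w-w\cdot\nabla\bar h-R_1.
\]
Also $\rho'(1-e^{-z})=\rho'-\bar\rho$ and $\nabla(\rho'-\bar\rho)=\rho'\nabla z+(\rho'-\bar\rho)\nabla\bar h$. The residuals $R_i$ vanish in $\Omega_t$, so $\int_{\Omega'_t}|R_i|^2\lesssim I_2$. By conservation of mass,
\[
\frac{dI_1}{dt}=-\int_{\Omega'_t}\divg\bigl((\rho'-\bar\rho)w\bigr)+O(I_1+I_2)=\int_{\Gamma'_t}(\bar\rho-1)\,w\cdot n_{\Gamma'_t}+O(I_1+I_2).
\]
The transport formula gives
\[
\frac{dI_2}{dt}=\Bigl(\int_{\Omega_t}-\int_{\Omega'_t}\Bigr)\bigl(\bar\rho\,\bar D_t\bar h+(\bar\rho-1)\divg\bar u\bigr)-\int_{\Gamma'_t}(\bar\rho-1)\,w\cdot n_{\Gamma'_t}.
\]
Here the volume term is $O(I_2)$ by \eqref{resid}. The boundary terms cancel in the sum, so $I_1+I_2$ remains zero by Gronwall's inequality. The set of times at which the solutions agree is therefore closed and open to the right.
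\end{proof}

\section{Linear problems along a trial flow}\label{sec:lin}

\subsection{Trial velocities}

Let $\cV$ be the separable Hilbert space of vector fields with norm
\[
\|v\|_\cV^2=\|v\|_{L^2H^s}^2+\sum_{j=1}^k\|\partial_t^jv\|_{L^2H^{r+1-j}}^2.
\]
For $S\in\cS$ define the closed convex set
\[
\cV_S=\{v\in\cV:\ \|v\|_\cV\leq1,\ \ \partial_t^jv(0)=\mathsf v_j\text{ for }0\leq j\leq k-1\}.
\]
We check in Section~\ref{sub:filter} that it is nonempty. If $S_n\to S$ and $\cV_{S_n}\ni v_n\rightharpoonup v$, then $v\in\cV_S$. The following notion tracks bounds and continuity at once.

\begin{definition}
A quantity $\Phi(S,v)$, defined for $S\in\cS$ and $v\in\cV_S$, is \emph{controlled} in a Banach space $F$ if $\|\Phi\|_F\leq C$ and
\[
\limsup_n\|\Phi(S_n,v_n)-\Phi(S,v)\|_F\leq C\limsup_n\|v_n-v\|_\cV
\]
whenever $S_n\to S$ and $\cV_{S_n}\ni v_n\rightharpoonup v$.
\end{definition}

The velocity $v$ is controlled in $\cV$, and the data are controlled by Lemma~\ref{lem:data}. Control is preserved by the following operations.
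\begin{itemize}
\item[(R1)] Bounded multilinear maps, including time integration, and maps that are Lipschitz with constant $C$ on the range of the quantity. An example is inversion, when the inverse is bounded by $C$.
\item[(R2)] Solving $\Phi=\Phi^0+\mathcal M\Phi$, where $\Phi^0$ is controlled, $\mathcal M$ is linear with norm at most $\frac12$, and $\mathcal M\phi$ is controlled uniformly for fixed $\|\phi\|\leq1$. Indeed,
\[
\Phi_n-\Phi=(1-\mathcal M_n)^{-1}\bigl(\Phi^0_n-\Phi^0+(\mathcal M_n-\mathcal M)\Phi\bigr).
\]
\item[(R3)] Applying $\mathcal U$ from Lemma~\ref{lem:wave} with $C_0=C$, provided $\cL(S_n,v_n)\to\cL(S,v)$ in $C\cB(E_2,E_0)$ along all the sequences above. Indeed, $\mathcal U_n\Phi_n-\mathcal U\Phi=\mathcal U_n(\Phi_n-\Phi)+(\mathcal U_n-\mathcal U)\Phi$.
\end{itemize}
\emph{In the rest of this section, a statement that a quantity depending on $(S,v)$ belongs to a space means that it is controlled there.} Each such statement is obtained by these three rules.

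Given $v\in\cV_S$, put $Y=Y_0+\int_0^tv$ and $b=v_t$, and define $A,J,\nabla,\Delta,f$ from $Y$ as before. Since $\|Y-Y_0\|_{CH^s}\leq T^{1/2}$, the map $\bar Y$ stays close to the identity in $C^1$. Let $\Delta^{(i)}$ be $\Delta$ with its coefficients differentiated $i$ times in $t$, and write $\Delta'=\Delta^{(1)}$. On $\Gamma_*$ put
\[
N=JA^Tn_*,\qquad a=|N|^{-2}\,b\cdot N.
\]
The vector $N$ is an outward normal to $Y(\Gamma_*)$ and is quadratic in $\partial Y$. By \eqref{TS}, $a(0)\geq1/C$.

Let $\mathcal H$ be the harmonic extension for $\Delta$, and $\Delta_D^{-1}$ the inverse of $\Delta$ with zero boundary values. Define
\[
\cG\psi=\nabla\mathcal H\psi|_{\Gamma_*},\qquad\cN=N\cdot\cG,\qquad\cQ\phi=\nabla\Delta_D^{-1}\phi|_{\Gamma_*}.
\]

\begin{lemma}\label{lem:coef}
For small $T$ the following hold.
\begin{itemize}
\item[(a)] $Y\in CH^s\cap C^1H^r$ and $b\in L^2H^r\cap CH^{s-1}\cap WH^{r-1}$. Also $A_t\in L^2H^{s-1}$ and $f\in L^1H^{s-1}$.
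\item[(b)] $\partial_t^j(A,A_t,f)\in WH^{r-1-j}$ for $0\leq j\leq k-1$, and
\[
\Delta^{(i)}\in W\cB(H^{r-l},H^{r-1-l-i})\qquad\text{for }i\geq1,\ l\geq0,\ i+l\leq k-1.
\]
Also $\Delta'\in L^2\cB(H^s,H^{s-2})\cap C\cB(H^{s-1},H^{s-3})$.
\item[(c)] $N\in C^1H^{s-2}_\Gamma$, $N_{tt}\in L^2H^{s-2}_\Gamma$, and $a,a^{-1}\in WH^{s-2}_\Gamma$ with $a>0$.
\item[(d)] The Dirichlet solution operator lies in $C\cB(H^{m-1}\times H^{m+1/2}_\Gamma,H^{m+1})$ for $0\leq m\leq s-1$. For $0\leq m\leq r-1$ it is $C^1$ in time, and so are
\[
\cG,\cN:H^{m+1/2}_\Gamma\to H^{m-1/2}_\Gamma,\qquad(1+\cN)^{-1}:H^{m-1/2}_\Gamma\to H^{m+1/2}_\Gamma.
\]
Finally, $\cQ\in C^1\cB(H^m,H^{m+1/2}_\Gamma)$ for $-\frac12<m\leq r-2$.
\item[(e)] If $S_n\to S$ and $\cV_{S_n}\ni v_n\rightharpoonup v$, then $Y_n\to Y$ in $CH^r$ and $a_n\to a$ in $CH^{s-2}_\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
The definition of $\cV_S$ gives $\partial_t^jv\in WH^{r-j}$ for $0\leq j\leq k-1$. The bound for $b$ in $CH^{s-1}$ comes from
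\[
\frac{d}{dt}\|\Lambda^{s-1}b\|_0^2\leq2\|\Lambda^rb\|_0\|\Lambda^{r-1}b_t\|_0,
\]
which applies to differences as well. The rest of (a) holds because $H^{s-1}$ is an algebra.

For (b), apply \eqref{prod} and induction to $A_t=-A\,\partial v\,A$ and to $f$. The operator $\Delta^{(i)}$ is a sum of terms $\alpha_1\partial(\alpha_2\partial\,\cdot)$, where the $\alpha$'s are time derivatives of $A$ or $A_t$ of total order $i-1$. Apply \eqref{prod} twice; the positivity condition holds because $k\leq r+\frac12$. The last two bounds in (b) follow from (F1).

Part (c) follows from the trace theorem and (F1), with $\|a-a(0)\|_{L^\infty}\leq CT^{1/2}$ giving positivity.

For (d), use Lemma~\ref{lem:ell} with $G=JAA^T\in CH^{s-1}\cap C^1H^{r-1}$. Note that $\cG\psi$ is the sum of $|N|^{-2}N\cN\psi$ and the tangential gradient of $\psi$, which has coefficients in $C^1H^{s-2}_\Gamma$. This formula defines $\cG$ when $m\leq\frac12$.

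For (e), the Arzel\`a--Ascoli theorem and (a) give $Y_n\to Y$ in $CH^r$ and $b_n\to b$ in $CH^{r-1}$. Now take traces.
\end{proof}

\subsection{The acoustic component}

\begin{proposition}\label{prop:ac}
For small $T$ there is a solution $p=p(S,v)$ of
\begin{equation}\label{wave}
p_{tt}-\Delta p=f,\qquad p|_{\Gamma_*}=0,\qquad\partial_t^jp(0)=\mathsf p_j\quad(0\leq j\leq k),
\end{equation}
with
\[
p\in CH^s,\qquad\partial_t^jp\in CH^{r+1-j}\quad(1\leq j\leq k-1),\qquad\partial_t^kp\in CH^\sigma_D.
\]
The field $\tilde b=-\nabla p$ satisfies $\tilde b\in CH^{s-1}$ and $\partial_t^j\tilde b\in CH^{r-j}$ for $1\leq j\leq k-1$. Moreover, $\partial_t^j\tilde b(0)=\mathsf v_{j+1}$ for $0\leq j\leq k-2$.
\end{proposition}

\begin{proof}
We first treat the time derivatives of $p$ as independent unknowns $p_0,\dots,p_{k-1}$. Put $p_k=\partial_tp_{k-1}$, $p_{k+1}=\partial_tp_k$, and $\hat p_l=\mathsf p_l+\int_0^tp_{l+1}$. Consider
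\begin{equation}\label{system}
p_{j+2}-\Delta p_j=g_j:=\partial_t^jf+\sum_{l<j}\binom jl\Delta^{(j-l)}\hat p_l,\qquad p_j|_{\Gamma_*}=0,\qquad0\leq j\leq k-1,
\end{equation}
with $(p_{k-1},p_k)(0)=(\mathsf p_{k-1},\mathsf p_k)$.

\emph{Step 1: solving \eqref{system}.} Insert given functions $p_j\in CH^{r+1-j}$, $1\leq j\leq k-1$, into the right-hand sides. By Lemma~\ref{lem:coef}(b), $g_j\in WH^{r-1-j}$. The part of $g_j$ that is linear in the given functions has norm $O(T^{1/2})$, because of the time integral in $\hat p_l$.

The equation with $j=k-1$ is a wave equation with source $g_{k-1}\in WH^{\sigma-1}$. For $U=(p_{k-1}+\Delta_D^{-1}g_{k-1},\,p_k)$ it reads
\[
U^1_t=U^2+\partial_t(\Delta_D^{-1}g_{k-1}),\qquad U^2_t=\Delta U^1.
\]
Apply Lemma~\ref{lem:wave} with
\[
E_m=H^m_D,\qquad\cL=-\Delta,\qquad\omega=J,\qquad m=\sigma+1,\qquad\max(2,\sigma+1)<m_*<\tfrac52.
\]
Its hypotheses and those of (R3) follow from (F2) and Lemma~\ref{lem:coef}. The initial value lies in $H^{\sigma+1}_D\times H^\sigma_D$ by Lemma~\ref{lem:data}. We obtain $p_{k-1}\in CH^{\sigma+1}_D$ and $p_k\in CH^\sigma_D$.

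The equations with $j=k-2,\dots,0$ are Dirichlet problems. Solved in that order, they give $p_j\in CH^{r+1-j}$ for $j\geq1$, and $p_0\in CH^s$. We have defined an affine map whose linear part has norm $O(T^{1/2})$. By (R2), its fixed point is a controlled solution of \eqref{system}.

\emph{Step 2: identifying the derivatives.} Put $\epsilon_j=p_j-\hat p_j$. Then $\epsilon_{k-1}=\epsilon_k=0$. For $j\leq k-2$ the function $\epsilon_j$ vanishes on $\Gamma_*$, and \eqref{system} gives
\[
\Delta\epsilon_j-\epsilon_{j+2}=\hat p_{j+2}-\Delta\hat p_j-g_j.
\]
The right-hand side vanishes at $t=0$, since the formal solution of \eqref{LE} satisfies the wave equation. By equation $j+1$ of \eqref{system} and Pascal's rule, its time derivative is
\[
g_{j+1}-\Delta'\hat p_j-\partial_tg_j=-\sum_{l<j}\binom jl\Delta^{(j-l)}\epsilon_{l+1}.
\]
Lemma~\ref{lem:coef}(b),(d) now gives
\[
\|\epsilon_j(t)\|_{r-j}\leq C\|\epsilon_{j+2}(t)\|_{r-j-2}+C\int_0^t\sum_{l\leq j}\|\epsilon_l\|_{r-l}.
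\]
Descending induction in $j$ and Gronwall's inequality show that all $\epsilon_j$ vanish. Hence $p=p_0$ solves \eqref{wave}, and $\partial_t^jp=p_j$.

The bounds for $\tilde b$ follow from $\tilde b_t=-A^T\partial p_t-A_t^T\partial p$ and \eqref{prod}. Its initial derivatives up to order $k-2$ involve only initial derivatives of $Y$ and $p$ that equal the formal ones.
\end{proof}

From now on $q=p_t$. Thus $q\in CH^r\cap C^1H^{r-1}$ and $\Delta p=q_t-f\in CH^{r-1}$.

\subsection{The free surface}

Extend the tangential projections of the three coordinate vectors on $\Gamma_*$ to smooth vector fields $Z_1,Z_2,Z_3$ on $\overline{\Omega}_*$. Put
\[
P=Z_1^2+Z_2^2+Z_3^2-1.
\]
On the boundary, $P$ acts as $\Delta_{\Gamma_*}-1$, which is an isomorphism $H^{m+2}_\Gamma\to H^m_\Gamma$. It commutes with $\partial_t$.

\begin{lemma}\label{lem:good}
There is an operator $\cR$, lying in $C\cB(H^m,H^{m-2}_\Gamma)$ for $2<m\leq r$, such that
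\begin{equation}\label{good}
P\tilde b=-\cG(\tilde b\cdot PY)-\cQ P(q_t-f)+\cR\tilde b\qquad\text{on }\Gamma_*.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ and suppose first that $Y$ and $p$ are smooth. Taking two Lie derivatives of $d\phi=\nabla_j\phi\,dY^j$ along each $Z_l$ gives
\begin{equation}\label{comm}
[P,\nabla_i]\phi=-\nabla_j\phi\,\nabla_i(P+1)Y^j-2\sum_lZ_l\nabla_j\phi\,\nabla_iZ_lY^j.
\end{equation}
With $\phi=p$ and the good unknown $\pi=Pp+\tilde b\cdot PY$, this becomes
\[
P\tilde b=-\nabla\pi+R\tilde b,\qquad(Rw)_i:=PY^j\,\nabla_iw_j-w_i-2\sum_lZ_lw_j\,\nabla_iZ_lY^j.
\]
Taking the divergence, and using $Pp=0$ on $\Gamma_*$, we get
\[
\Delta\pi=P\Delta p+[P,\divg]\tilde b+\divg R\tilde b,\qquad\pi|_{\Gamma_*}=\tilde b\cdot PY.
\]
This proves \eqref{good}, with $\Delta p$ in place of $q_t-f$, for
\[
\cR w=Rw|_{\Gamma_*}-\cQ\bigl([P,\divg]w+\divg Rw\bigr).
\]

Now let $Y\in H^s$ and $2<m\leq r$. Since $s>3$, (F1) gives
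\[
H^{m-1}\cdot H^{s-2}\subset H^{m-3/2},\qquad H^{m-1}\cdot H^{s-3}+H^{m-2}\cdot H^{s-2}\subset H^{m-5/2}.
\]
So $R:H^m\to H^{m-3/2}$ and, by \eqref{comm}, $[P,\divg]:H^m\to H^{m-5/2}$. The trace theorem and Lemma~\ref{lem:coef}(d) give the bound for $\cR$. Finally, both sides of the identity depend continuously on $(Y,\Delta p)\in H^s\times H^{r-1}$, with values in $H^{s-7/2}_\Gamma$. Approximating $Y$ and $\Delta p$ by smooth functions completes the proof.
\end{proof}

For a true solution, $\tilde b=b=aN$ on $\Gamma_*$. The first term on the right of \eqref{good} is then $-\cG(a\,N\cdot PY)$. We replace $N\cdot PY$ by a new unknown $\theta$ and set
\begin{equation}\label{Psi}
\Psi=-\cG(a\theta)-\cQ P(q_t-f)+\cR b.
\end{equation}
We require $\theta$ to obey the equation that $N\cdot PY$ would obey if $Pb$ were equal to $\Psi$:
\begin{equation}\label{theta}
\theta_{tt}=N\cdot\Psi+2N_t\cdot Pv+N_{tt}\cdot PY,\qquad\partial_t^j(\theta-N\cdot PY)\big|_{t=0}=0\quad(j=0,1).
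\end{equation}

\begin{proposition}\label{prop:surf}
For small $T$, the problem \eqref{Psi}--\eqref{theta} has a solution with
\[
\theta\in CH^{s-2}_\Gamma,\qquad\Psi\in CH^{s-3}_\Gamma,\qquad\int_0^t\Psi\in CH^{s-5/2}_\Gamma.
\]
\end{proposition}

\begin{proof}
The term $\cQ Pq_t$ is too rough to serve as a source, but it is a time derivative up to an acceptable error. Write
\[
\Psi=-\cG(a\theta)-\gamma_t+F,\qquad\gamma=\cQ Pq,\qquad F=\cQ_tPq+\cQ Pf+\cR b.
\]
By Lemmas~\ref{lem:coef} and~\ref{lem:good}, $\gamma\in CH^{s-2}_\Gamma\cap C^1H^{s-3}_\Gamma$ and $F\in L^1H^{s-5/2}_\Gamma$. With $\mu=\theta_t+N\cdot\gamma$, equation \eqref{theta} becomes
\begin{equation}\label{mu}
\theta_t=\mu-N\cdot\gamma,\qquad\mu_t=-\cN(a\theta)+F_1,
\end{equation}
where
\[
F_1=N\cdot F+N_t\cdot\gamma+2N_t\cdot Pv+N_{tt}\cdot PY\in L^1H^{s-5/2}_\Gamma.
\]
Since $Y_0\in H^{s+1/2}$, the initial value of $(\theta,\mu)$ lies in $H^{s-2}_\Gamma\times H^{s-5/2}_\Gamma$. For $U=(a\theta,a\mu)$ and $\cL=a(1+\cN)$, the system is
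\[
U^1_t=U^2+\frac{a_t}aU^1-aN\cdot\gamma,\qquad U^2_t=-\cL U^1+aU^1+\frac{a_t}aU^2+aF_1.
\]
Apply Lemma~\ref{lem:wave} with
\[
E_m=H^{m/2}_\Gamma,\qquad\omega=a^{-1},\qquad m=2(s-2),\qquad m_*=2(s-1).
\]
Its hypotheses and those of (R3) follow from Lemma~\ref{lem:coef}(c)--(e) and Lemma~\ref{lem:ell}(ii). This is where $a>0$ is needed. The additional terms linear in $U$ map $C\mathbf E_m$ to $L^1\mathbf E_m$ with norm $O(T^{1/2})$. By (R2) we obtain a solution $(\theta,\mu)\in C(H^{s-2}_\Gamma\times H^{s-5/2}_\Gamma)$.

Since $q_t-f\in CH^{r-1}$ and $b\in CH^{s-1}$, formula \eqref{Psi} gives $\Psi\in CH^{s-3}_\Gamma$. For the integral, let $\mathcal J=\cG(1+\cN)^{-1}$. This operator is $C^1$ in time on $H^{s-5/2}_\Gamma$ and on $H^{s-3}_\Gamma$. By \eqref{mu}, $\cG(a\theta)=\mathcal J(a\theta+F_1-\mu_t)$. Hence
\[
\Psi=\partial_t(\mathcal J\mu-\gamma)+\bigl(F-\mathcal J_t\mu-\mathcal J(a\theta+F_1)\bigr).
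\]
The first bracket lies in $CH^{s-5/2}_\Gamma$ and the second in $L^1H^{s-5/2}_\Gamma$.
\end{proof}

\subsection{Recovery of the velocity}

Define $V$ by the Dirichlet problem
\begin{equation}\label{V}
\Delta V=(\Delta v)|_{t=0}+\int_0^t(\Delta\tilde b+\Delta'v)\quad\text{in }\Omega_*,\qquad PV=P\mathsf v_0+\int_0^t\Psi\quad\text{on }\Gamma_*.
\end{equation}

\begin{proposition}\label{prop:V}
We have $V\in CH^s\cap C^1H^r$ and $V(0)=\mathsf v_0$. The field $\beta=V_t$ satisfies
\begin{equation}\label{beta}
\Delta(\beta-\tilde b)=-\Delta'(V-v)\quad\text{in }\Omega_*,\qquad P\beta=\Psi\quad\text{on }\Gamma_*.
\end{equation}
\end{proposition}

\begin{proof}
Commuting $\Delta$ with $\nabla$ gives
\[
\Delta\tilde b=-\nabla(q_t-f)=-\partial_t(\nabla q)+A_t^T\partial q+\nabla f.
\]
The middle expression lies in $CH^{r-2}$, as does $\Delta'v$. Moreover, $\nabla q\in CH^{s-2}$, while $A_t^T\partial q$, $\nabla f$ and $\Delta'v$ lie in $L^1H^{s-2}$. So the interior datum in \eqref{V} lies in $CH^{s-2}\cap C^1H^{r-2}$. By Proposition~\ref{prop:surf}, the boundary value of $V$ lies in $CH^{s-1/2}_\Gamma\cap C^1H^{r-1/2}_\Gamma$. Apply Lemma~\ref{lem:coef}(d), and differentiate \eqref{V} to get \eqref{beta}.
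\end{proof}

\section{Construction of solutions}\label{sec:fix}

\subsection{Recovery of time regularity}\label{sub:filter}

Put $\nu=k-1$ and $\Theta=(1+\Lambda^{-1}\partial_t)^\nu$, with $\Lambda$ from (F2). For $\nu\leq m\leq s$, the initial value problem for $\Theta$ has a unique solution, and
\begin{equation}\label{filter}
\sum_{j=0}^\nu\|\partial_t^jy\|_{L^2H^{m-j}}\leq C\|\Theta y\|_{L^2H^m}+CT^{1/2}\sum_{j=0}^{\nu-1}\|\partial_t^jy(0)\|_{m-j}.
\end{equation}
To see this, diagonalize $\Lambda$. With zero initial value, $(1+\Lambda^{-1}\partial_t)^{-1}$ is convolution with $\Lambda e^{-t\Lambda}$, which has integral at most one on each spectral component. So this operator, and also $\Lambda^{-1}\partial_t$ times it, is bounded on $L^2H^m$. The homogeneous solution is $\sum_{j<\nu}\frac{t^j}{j!}e^{-t\Lambda}[(\partial_t+\Lambda)^jy](0)$, and the operators $(t\Lambda)^je^{-t\Lambda}$ are uniformly bounded. This proves \eqref{filter}. We also use the identity
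\begin{equation}\label{int}
\int_0^t(y-\Theta y)=-\sum_{j=1}^\nu\binom\nu j\Lambda^{-j}\bigl[\partial_t^{j-1}y\bigr]_0^t.
\end{equation}

Take $\Theta y=0$ with $\partial_t^jy(0)=\mathsf v_{j+1}$ for $j<\nu$. By \eqref{filter} with $m=r$ and \eqref{int}, the field $\mathsf v_0+\int_0^ty$ has norm $O(T^{1/2})$ in $\cV$. Hence $\cV_S$ is nonempty for small $T$.

We can now define the fixed-point map. Given $v\in\cV_S$, put $w=\beta-\tilde b$ and solve
\[
\Theta e=w,\qquad\partial_t^je(0)=0\quad(0\leq j<\nu).
\]
Set
\begin{equation}\label{map}
b^+=\tilde b+e,\qquad\cT_Sv=\mathsf v_0+\int_0^tb^+.
\end{equation}
Since $\cT_Sv-V=\int_0^t(e-\Theta e)$, estimate \eqref{filter} with $m=s-1$ and identity \eqref{int} give
\begin{equation}\label{err}
\|\cT_Sv-V\|_{L^2H^s}+\|e\|_{L^2H^{s-1}}+\|e_t\|_{L^2H^{s-2}}\leq C\|w\|_{L^2H^{s-1}}.
\end{equation}

\begin{proposition}\label{prop:contr}
For small $T$, the map $\cT_S$ sends $\cV_S$ into itself. If $S_n\to S$ and $\cV_{S_n}\ni v_n\rightharpoonup v$, then
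\begin{equation}\label{contr}
\limsup_n\|\cT_{S_n}v_n-\cT_Sv\|_\cV\leq\tfrac12\limsup_n\|v_n-v\|_\cV.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:ac}, $\partial_t^jb^+(0)=\mathsf v_{j+1}$ for $j<\nu$. So $\cT_Sv$ has the required initial derivatives. Next,
\[
\Theta b^+=\beta+\sum_{j=1}^\nu\binom\nu j\Lambda^{-j}\partial_t^j\tilde b.
\]
The undifferentiated term $\tilde b$ has cancelled, and the right-hand side is controlled in $CH^r$. Estimate \eqref{filter} with $m=r$, together with \eqref{err}, yields
\[
\|\cT_Sv\|_\cV\leq CT^{1/2}\Bigl(\|V\|_{CH^s}+\|w\|_{CH^{s-1}}+\|\Theta b^+\|_{CH^r}+\sum_{j=1}^\nu\|\mathsf v_j\|_{r+1-j}\Bigr).
\]
The four quantities on the right are controlled in the indicated norms. The same estimate holds for differences, because the filter is linear and independent of $(S,v)$. Both assertions follow for small $T$.
\end{proof}

\subsection{The fixed point}

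\begin{proposition}\label{prop:fix}
Each $\cT_S$ has a fixed point in $\cV_S$. If $S_n\to S$ and $v_n$ is a fixed point of $\cT_{S_n}$, then a subsequence of $v_n$ converges in norm to a fixed point of $\cT_S$.
\end{proposition}

\begin{proof}
Suppose that
\begin{equation}\label{opial}
v_n\rightharpoonup v\in\cV_S,\qquad\|v_n-v\|_\cV\to\ell,\qquad\limsup_n\|v_n-\cT_Sv\|_\cV\leq\ell/2.
\end{equation}
Weak convergence gives $\|v_n-\cT_Sv\|_\cV^2\to\ell^2+\|v-\cT_Sv\|_\cV^2$. Hence $\ell=0$ and $v=\cT_Sv$. In the second assertion, \eqref{opial} holds along a subsequence, by weak compactness and \eqref{contr}.

For the first assertion, choose a dense sequence in $\cV_S$. Let $\Pi_n$ be the nearest-point projection onto the convex hull of its first $n$ terms. Then $\Pi_n$ is $1$-Lipschitz and tends to the identity pointwise on $\cV_S$. By \eqref{contr}, $\cT_S$ is norm continuous, so Brouwer's theorem gives $v_n=\Pi_n\cT_Sv_n$. Pass to a subsequence satisfying the first two conditions in \eqref{opial}. The third follows from \eqref{contr} and
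\[
\|v_n-\cT_Sv\|_\cV\leq\|\cT_Sv_n-\cT_Sv\|_\cV+\|\Pi_n\cT_Sv-\cT_Sv\|_\cV.\qedhere
\]
\end{proof}

\subsection{Consistency}

\begin{proposition}\label{prop:cons}
For small $T$, every fixed point $v$ satisfies $v=V$ and $b=\beta=\tilde b$. The pair $(v,p)$ solves \eqref{LE}.
\end{proposition}

\begin{proof}
At a fixed point, $e=b-\tilde b$. Put $\zeta=V-v$ and $\varepsilon=\|w\|_{L^2H^{s-1}}$, which is finite. We estimate $w$ through its Dirichlet problem.

We have $\zeta(0)=0$ and $\zeta_t=w-e$. So \eqref{err} gives
\[
\|\zeta\|_{L^2H^s}\leq C\varepsilon,\qquad\|\zeta\|_{L^2H^{s-1}}+\|e\|_{L^2H^{s-2}}\leq CT\varepsilon.
\]
Fix $m_0$ with $\max(2,s-\frac32)<m_0<s-1$, and put $\kappa=s-1-m_0\in(0,\frac12)$. By interpolation,
\begin{equation}\label{elow}
\|e\|_{L^2H^{m_0}}\leq CT^\kappa\varepsilon.
\end{equation}
In the interior, \eqref{beta} gives
\[
\|\Delta w\|_{L^2H^{s-3}}=\|\Delta'\zeta\|_{L^2H^{s-3}}\leq CT\varepsilon.
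\]

On the boundary, put $\vartheta=\theta-N\cdot PY$. By \eqref{theta}, $\vartheta_{tt}=N\cdot(\Psi-Pb)=N\cdot P\zeta_t$, with zero initial data. Hence $\vartheta_t=N\cdot P\zeta-\int_0^tN_t\cdot P\zeta$, and
\[
\|\vartheta\|_{CH^{s-5/2}_\Gamma}\leq CT^{1/2}\varepsilon.
\]
Since $p$ vanishes on $\Gamma_*$, the vector $\tilde b$ is parallel to $N$ there. Thus $\tilde b=(a-|N|^{-2}e\cdot N)N$. Subtracting \eqref{good} from \eqref{Psi} gives
\[
Pw=-\cG\bigl(a\vartheta+|N|^{-2}(e\cdot N)(N\cdot PY)\bigr)+\cR e\qquad\text{on }\Gamma_*.
\]
By \eqref{elow}, the argument of $\cG$ is $O(T^\kappa\varepsilon)$ in $L^2H^{s-5/2}_\Gamma$. The term $\cR e$ is $O(T^\kappa\varepsilon)$ in $L^2H^{m_0-2}_\Gamma\subset L^2H^{s-7/2}_\Gamma$. Inverting $P$, we find $\|w\|_{L^2H^{s-3/2}_\Gamma}\leq CT^\kappa\varepsilon$.

The Dirichlet estimate now gives $\varepsilon\leq CT^\kappa\varepsilon$. For small $T$ this forces $w=0$, and then $e=0$ and $\zeta=0$. In particular, $v_t=-\nabla p$. By \eqref{divt} and \eqref{wave},
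\[
\partial_t(p_t+\divg v)=p_{tt}-\Delta p-f=0.
\]
Since $p_t+\divg v$ vanishes initially, \eqref{LE} holds.
\end{proof}

\section{Eulerian solutions and continuous dependence}\label{sec:euler}

We now prove Theorem~\ref{thm:main}. Let $v$ be a fixed point of $\cT_S$. By Propositions~\ref{prop:ac}, \ref{prop:V} and~\ref{prop:cons},
\begin{equation}\label{reg}
Y,v,p\in CH^s,\qquad b,q\in CH^r,\qquad\partial_t^kp\in CH^\sigma_D.
\end{equation}

\subsection{Existence in the hybrid space}

Put $\Omega_t=Y(t,\Omega_*)$ and
\[
(\bar u,\bar h,\bar b,\bar q)=(\mathcal Ev,\mathcal Ep,\mathcal Eb,\mathcal Eq)\circ\bar Y^{-1}.
\]
By (F3), $\bar u,\bar h\in CH^s(\R^3)$ and $\bar b,\bar q\in CH^r(\R^3)$. The restrictions $u,h$ of $\bar u,\bar h$ to $\Omega_t$ solve \eqref{CE} with initial state $S$. The Taylor sign persists because $b=aN$ on $\Gamma_*$ with $a\geq1/C$. It remains to check the three requirements in Definition~\ref{def:conv}.

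\emph{The surface.} Let $\varphi$ be the composition of $Y|_{\Gamma_*}$ with the nearest-point projection onto $\Gamma_*$. It is a diffeomorphism of $\Gamma_*$ of class $H^r$. The graph function of $\Gamma_t$ is $\eta=(Y\circ\varphi^{-1}-\Id)\cdot n_*$, so $\eta\in CH^r_\Gamma$ by (F3). Moreover, $\eta$ is bounded in $C^{1,1/2}$ and stays within $CT^{1/2}$ of $\eta(0)$ in $L^\infty$. By interpolation, $\Gamma_t\in2\Lambda_*$ for small $T$.

The field $\mathsf b=b\circ\varphi^{-1}\in CH^{s-1}_\Gamma$ is normal to the graph, and $\mathsf b\cdot n_*\geq1/C$. For each smooth tangent field $\tau$ on $\Gamma_*$, we therefore have
\[
\partial_\tau\eta=-\frac{\mathsf b\cdot(\tau+\eta\,\partial_\tau n_*)}{\mathsf b\cdot n_*}\in CH^{s-1}_\Gamma.
\]
Thus $\eta\in CH^s_\Gamma$.

\emph{The extensions.} With $\cK$ from Lemma~\ref{lem:cone}, put
\[
\tilde h=\bar h-\cK\cdot(\nabla\bar h+\bar b),\qquad\tilde u=\bar u-\cK(\divg\bar u+\bar q).
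\]
Both brackets vanish in $\Omega_t$, so these functions extend $h$ and $u$. We have $\tilde u\in CH^s(\R^3)$, and
\begin{align*}
\tilde h&=(1-\cK\cdot\nabla)\bar h-\cK\cdot\bar b\in CH^{s+1/2}(\R^3),\\
\divg\tilde u&=-\bar q+(1-\divg\cK)(\divg\bar u+\bar q)\in CH^{s-1/2}(\R^3).
\end{align*}

\emph{The endpoint condition.} The recursion in Lemma~\ref{lem:data} holds at every time, so $z_j\circ Y=(-\partial_t)^jp$ for $j\leq k$. In particular, \eqref{CC} is propagated. If $s\in\mathbb N$, then $H^\sigma_D=H^{1/2}_{00}$, and (F3) gives
\[
z_s\mathbf1_{\Omega_t}=\bigl(\mathbf1_{\Omega_*}(-\partial_t)^kp\bigr)\circ\bar Y^{-1}\in CH^{1/2}(\R^3).
\]
Hence the solution lies in $C([0,T],\Hs)$.

\subsection{Uniqueness}

We apply Proposition~\ref{prop:uniq} to $(\bar h,\bar u)$. Since $\bar Y_t=\mathcal Ev$, we have $\bar D_t\bar h=\bar q$ and $\bar D_t\bar u=\bar b$. These are Lipschitz in $x$ because $r>\frac52$, and $\bar q=0$ on $\Gamma_t$. Also $\nabla\bar h$ and $\nabla\bar u$ are bounded in $H^{s-1}\subset C^{1/2}$. So $R_1,R_2$ are bounded in $C^{1/2}$ and vanish on $\Gamma_t$, which gives the first inequality in \eqref{resid}. The second inequality and the signs of $\bar h$ follow from the Taylor condition. This proves uniqueness.

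The Eulerian solution and $Y_0$ determine the flow. Hence $\cT_S$ has exactly one fixed point.

\subsection{Continuous dependence}

Let $S_n\to S$ in $\cS$, and let $v_n,v$ be the corresponding fixed points. Proposition~\ref{prop:fix} applies to every subsequence, so uniqueness gives $v_n\to v$ in $\cV$. Every controlled quantity therefore converges in norm. Since $v_n=V_n$ and $b_n=\beta_n$, this includes all the quantities in \eqref{reg}, in the spaces shown there.

The formulas for $\eta$, $\tilde h$, $\tilde u$, $\divg\tilde u$ and $z_s\mathbf1_{\Omega_t}$ above are continuous functions of those quantities at a fixed time, by (F1) and (F3). A continuous map between metric spaces preserves uniform convergence of continuous curves on a compact interval. So the solutions converge in $C([0,T],\Hs)$, and Theorem~\ref{thm:main} is proved.\qed

\appendix

\section{Elliptic estimates and extension operators}

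Both lemmas are of standard type. We prove them in the form used above.

\begin{lemma}\label{lem:ell}
Let $\varrho>\frac32$, let $G\in H^\varrho$ be a symmetric matrix with $G\geq\lambda>0$, and let $0\leq m\leq\varrho$.
\begin{itemize}
\item[(i)] The map $\phi\mapsto(\partial\cdot G\partial\phi,\ \phi|_{\Gamma_*})$ is an isomorphism $H^{m+1}\to H^{m-1}\times H^{m+1/2}_\Gamma$.
\item[(ii)] The Dirichlet--Neumann operator $\cN:\phi|_{\Gamma_*}\mapsto n_*\cdot G\partial\phi$, where $\partial\cdot G\partial\phi=0$, is symmetric and nonnegative in $L^2(\Gamma_*)$. The operator $1+\cN$ is an isomorphism $H^{m+1/2}_\Gamma\to H^{m-1/2}_\Gamma$.
\end{itemize}
These operators and their inverses depend smoothly on $G\in H^\varrho$. Their norms, and those of their derivatives in $G$, are bounded in terms of $\lambda$ and $\|G\|_\varrho$.
\end{lemma}

\begin{proof}
For $m=0$, use the Lax--Milgram theorem and the formula
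\[
\langle\cN\phi|_{\Gamma_*},\phi'|_{\Gamma_*}\rangle=\int_{\Omega_*}G\partial\phi\cdot\partial\phi'.
\]
For $m=\varrho$, we treat the boundary operators $\phi$ and $\phi+n_*\cdot G\partial\phi$ together. Take a partition of unity $\chi_i$ supported in balls of radius $\epsilon$ with centers $y_i\in\overline\Omega_*$. Apply to $\chi_i\phi$ the classical $H^{\varrho+1}$ estimate on $\Omega_*$ for the constant matrix $G(y_i)$ \cite{LM}. By (F1) and the H\"older continuity of $G$,
\[
\|(G-G(y_i))\partial(\chi_i\phi)\|_\varrho\leq o(1)\|\chi_i\phi\|_{\varrho+1}+C_\epsilon\|\phi\|_{W^{1,\infty}}\qquad(\epsilon\to0).
\]
This bounds the error from freezing coefficients, in the interior and on the boundary. The commutators with $\chi_i$ are bounded by $C_\epsilon\|\phi\|_\varrho$. Absorb the $o(1)$ term, interpolate the lower norms between $H^1$ and $H^{\varrho+1}$, and bound $\|\phi\|_1$ by the energy estimate. This gives an a priori estimate, uniform along the segment from the identity matrix to $G$. The method of continuity then gives solvability.

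At $m=0$ and $m=\varrho$, all the operators are built by composition and inversion from bounded maps that are affine in $G$. So they depend smoothly on $G$, with the stated bounds. Interpolation covers the remaining $m$.
\end{proof}

\begin{lemma}\label{lem:cone}
There is a linear operator $\cK$ from functions to vector fields on $\R^3$ with the following properties. Each of $\cK$, $1-\divg\cK$ and $1-\cK\cdot\nabla$ is bounded from $H^m(\R^3)$ to $H^{m+1}(\R^3)$ for all $m\geq0$. If $\partial\Omega\in2\Lambda_*$ and $g=0$ in $\Omega$, then $\cK g=0$ in $\Omega$.
\end{lemma}

\begin{proof}
Since $\delta_0$ is small, there are a finite smooth partition of unity $\chi_i$ on $\R^3$, constant near infinity, and truncated cones $C_i$ with vertex at $0$, such that
\[
x-C_i\subset\Omega\qquad\text{for all }x\in\Omega\cap\operatorname{supp}\chi_i
\]
and all domains $\Omega$ with boundary in $2\Lambda_*$. Choose kernels supported in $C_i$ of the form
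\[
K_i(y)=\chi(|y|)\,\omega_i(y/|y|)\,\frac{y}{|y|^3},
\]
where $\chi$ is a smooth cutoff equal to one near $0$, and $\omega_i$ is smooth with $\int_{S^2}\omega_i=1$. Convolution with $K_i$ gains one derivative, and $\divg K_i$ is the Dirac mass minus a function $\psi_i\in C_c^\infty$.

Put $\cK g=\sum_i\chi_i\,(K_i*g)$. The support property follows from the choice of cones. The mapping properties follow from
\[
(1-\cK\cdot\nabla)g=\sum_i\chi_i(\psi_i*g),\qquad(1-\divg\cK)g=\sum_i\bigl(\chi_i(\psi_i*g)-\nabla\chi_i\cdot(K_i*g)\bigr).\qedhere
\]
\end{proof}

\end{document}
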